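\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{Le}{Lemma}[section]
\newtheorem{Th}{Theorem}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\B}{\overline{B}}

\title{Anisotropic gradient measures and continuity of translations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Dobronravov's theorem: if the derivatives $\partial_1^{m_1}f,\ldots,\partial_d^{m_d}f$ of a distribution on~$\R^d$ are measures of bounded variation, then they are absolutely continuous with respect to~$\Ha^{d-1}$. The proof rests on integration by parts in one variable, the continuity of translations in~$L_1(\R)$, and Fubini's theorem. It uses no embedding theorem, no covering lemma, and no Frostman-type lemma. By a separate argument, we also simplify and strengthen the Frostman-type lemma from which the theorem was originally derived.
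\end{abstract}

\section{Introduction}
It is classical that the gradient of a function of bounded variation on~$\R^d$ gives no mass to sets of zero $(d-1)$-dimensional Hausdorff measure. See~\cite{AFP} (Lemma~3.76), where this is obtained from the co-area formula. Let us fix the terminology. All measures are Borel. We write~$|\mu|$ for the variation of a signed measure~$\mu$ and~$\|\mu\|$ for the total mass of~$|\mu|$. The Hausdorff measure~$\Ha^\alpha$ is defined through the sums $\sum_j(\operatorname{diam}E_j)^\alpha$, with no normalizing factor. We call~$\mu$ absolutely continuous with respect to~$\Ha^\alpha$ if
\begin{equation}
\Ha^\alpha(F)=0\quad\Longrightarrow\quad|\mu|(F)=0
\end{equation}
for every Borel set~$F$.

The co-area formula has no evident substitute when the gradient is replaced with the anisotropic gradient $(\partial_1^{m_1}f,\ldots,\partial_d^{m_d}f)$, where the~$m_j$ are positive integers. Nevertheless, Stolyarov and Wojciechowski showed that the bound on the dimension survives.

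\begin{Th}[\cite{SW}]\label{SWtheorem}
If~$f$ is a function on~$\R^d$ and all the derivatives~$\partial_j^{m_j}f$ are measures, then these measures vanish on Borel sets of Hausdorff dimension less than~$d-1$.
\end{Th}

Dobronravov~\cite{D} reached the endpoint, that is, absolute continuity with respect to~$\Ha^{d-1}$. Both papers study the weighted marginals
\begin{equation}\label{marginal}
B\mapsto\int\limits_{\R\times B}\psi(x_1)\,d(\partial_1^{m_1}f)(x),\qquad B\subset\R^{d-1},\quad\psi\in C_0^\infty(\R),
\end{equation}
and treat them in two steps. First, Kolyada's limiting anisotropic embedding theorem (see Section~2 of~\cite{SW}) yields an estimate for sums of smoothed values of~\eqref{marginal} over disjoint balls. Second, a Frostman-type lemma turns this estimate into information about small sets. The endpoint form of the latter lemma is proved in~\cite{D} by means of a special covering construction.

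These results belong to the wider study of measures under differential constraints. For example, the case $m_1=\ldots=m_d$ also follows from Corollary~1.4 in~\cite{APHR}, whose proof uses blow-ups, projections of the equation to subspaces, and singular integrals. A recent variant of the Frostman-type lemma, for Netrusov--Hausdorff capacities, may be found in~\cite{D2}.

Our aim is to prove Dobronravov's theorem with neither of the two steps. We observe that the pure derivatives of the marginal~\eqref{marginal} are again measures. Such a marginal depends continuously on translations, and so it cannot charge a set of Lebesgue measure zero.

\section{Statement of results}
Let $\pi_j\colon\R^d\to\R^{d-1}$ be the projection that deletes the $j$-th coordinate. The first assertion below is Theorem~2.1 in~\cite{D}; we follow the numbering of the arXiv version of that paper.

\begin{Th}\label{Main}
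Let $m_1,\ldots,m_d$ be positive integers, and let~$f$ be a distribution on~$\R^d$ for which $\mu_j=\partial_j^{m_j}f$, $j=1,\ldots,d$, are signed measures of bounded variation. Then each~$\mu_j$ is absolutely continuous with respect to~$\Ha^{d-1}$. Moreover, if $d\geqslant2$, then $|\mu_j|(\pi_j^{-1}(N))=0$ for any Borel set $N\subset\R^{d-1}$ of Lebesgue measure zero.
\end{Th}

The proof needs one lemma.

\begin{Le}\label{AC}
Let $k_1,\ldots,k_n$ be positive integers. If~$\nu$ and $\partial_1^{k_1}\nu,\ldots,\partial_n^{k_n}\nu$ are signed measures of bounded variation on~$\R^n$, then~$\nu$ is absolutely continuous with respect to the Lebesgue measure.
\end{Le}

We claim no novelty for this lemma. Its proof combines the parametrix device (see~\cite{Schwartz}) with the easy argument behind Plessner's characterization of absolutely continuous measures~\cite{Plessner}. The marginals~\eqref{marginal} and the way back from them to~$\mu_j$ are taken from~\cite{SW}. What we add is that Lemma~\ref{AC} applies to the marginals directly.

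Although Theorem~\ref{Main} no longer depends on them, the Frostman-type lemmas of~\cite{D} are of independent interest. Those with a compactly supported test function also admit a short proof, and in a stronger form. We denote by~$\B_r(x)$ the closed ball with center~$x$ and radius~$r$.

\begin{Le}\label{Frostman}
Let $\alpha\geqslant0$. Let~$\psi$ be a bounded non-negative Borel function on~$\R^d$ that vanishes outside~$\B_1(0)$ and satisfies $\psi\geqslant1$ on~$\B_{1/2}(0)$. Let~$\mu$ be a signed measure of locally bounded variation, and let $g\colon[0,\infty)\to[0,\infty)$ be non-decreasing. Suppose that
\begin{equation}\label{hyp}
\sum_j\Big|\int\limits_{\R^d}\psi\Big(\frac{y-x_j}{r_j}\Big)\,d\mu(y)\Big|\leqslant g\Big(\sum_jr_j^\alpha\Big)
\end{equation}
for every finite family of pairwise disjoint balls~$\B_{r_j}(x_j)$. Then, for any Borel set~$A$ and any finite $a>\Ha^\alpha(A)$,
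\begin{equation}
|\mu|(A)\leqslant2^{\alpha+4}g(2^{\alpha+2}a).
\end{equation}
\end{Le}

If~$g$ is also continuous and doubling, as in~\cite{D}, we get $|\mu|(A)\leqslant Cg(\Ha^\alpha(A))$. Thus Lemma~\ref{Frostman} contains Lemmas~2.1 and~2.2 of~\cite{D}, where the test function in the latter is understood to be non-negative. It dispenses with the radial structure and the Dini condition in the former, and with the restriction $\alpha>d-1$ in the latter.

We prove Lemma~\ref{AC} in Section~\ref{S3} and Theorem~\ref{Main} in Section~\ref{S4}. These two sections make up the whole proof of the theorem. Section~\ref{S5} is independent of them and contains the proof of Lemma~\ref{Frostman} and several examples.

\section{Continuity of translations}\label{S3}
Let $e_1,\ldots,e_n$ be the standard basis of~$\R^n$. For a signed measure~$\sigma$ of bounded variation, put $\tau_h\sigma(E)=\sigma(E-h)$. For a compactly supported distribution~$u$ on the line, let $u*_j\sigma$ denote the convolution in the $j$-th variable. If~$u$ is a summable function, then
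\begin{equation}\label{Young}
u*_j\sigma=\int\limits_\R u(t)\,\tau_{te_j}\sigma\,dt,\qquad\|u*_j\sigma\|\leqslant\|u\|_{L_1}\|\sigma\|.
\end{equation}

\begin{proof}[\bf Proof of Lemma~\ref{AC}]
Fix~$j$ and write $k=k_j$. Take $\chi\in C_0^\infty(\R)$ equal to~$1$ near the origin, and set
\begin{equation}
K(t)=\chi(t)\frac{t^{k-1}}{(k-1)!}\quad\text{for }t>0,\qquad K(t)=0\quad\text{for }t\leqslant0.
\end{equation}
The distribution~$K^{(k)}$ equals~$\delta_0$ near the origin and is smooth elsewhere. Hence $\delta_0=\eta+K^{(k)}$ with $\eta\in C_0^\infty(\R)$. Convolving this identity with~$\nu$, we get
\begin{equation}
\nu=\eta*_j\nu+K*_j\partial_j^k\nu.
\end{equation}
A translation along~$e_j$ may be moved onto the kernels~$\eta$ and~$K$. By~\eqref{Young} and the continuity of translations in~$L_1(\R)$,
\begin{equation}
\|\tau_{se_j}\nu-\nu\|\leqslant\|\eta(\cdot-s)-\eta\|_{L_1}\|\nu\|+\|K(\cdot-s)-K\|_{L_1}\|\partial_j^k\nu\|\longrightarrow0,\qquad s\to0.
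\end{equation}
This holds for every~$j$, and translations preserve the norm, so
\begin{equation}\label{cont}
\|\tau_h\nu-\nu\|\leqslant\sum_{j=1}^n\|\tau_{h_je_j}\nu-\nu\|\longrightarrow0,\qquad h\to0.
\end{equation}
Now let~$N$ be a Borel set of Lebesgue measure zero. By Fubini's theorem,
\begin{equation}
\int\limits_{\R^n}|\nu|(N-h)\,dh=\int\limits_{\R^n}\int\limits_{\R^n}\mathbf 1_N(x+h)\,dh\,d|\nu|(x)=0.
\end{equation}
So $\tau_h\nu(N)=0$ for almost every~$h$. Letting $h\to0$ along such values and using~\eqref{cont}, we obtain $\nu(N)=0$.
\end{proof}

\section{Proof of the Theorem}\label{S4}
For $d=1$ there is nothing to prove, since only the empty set has zero $\Ha^0$-measure. Let $d\geqslant2$. By symmetry, it suffices to consider~$\mu_1$. Write the points of~$\R^d$ as $(t,y)$, where $t\in\R$ and $y=(x_2,\ldots,x_d)$. Fix $\psi\in C_0^\infty(\R)$ and define signed measures of bounded variation on~$\R^{d-1}$ by
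\begin{equation}
\nu(B)=\int\limits_{\R\times B}\psi(t)\,d\mu_1(t,y),\qquad\nu_j(B)=\int\limits_{\R\times B}\psi^{(m_1)}(t)\,d\mu_j(t,y),\quad j=2,\ldots,d.
\end{equation}
For any $\varphi\in C_0^\infty(\R^{d-1})$ and $j\geqslant2$,
\begin{equation}
\langle\nu,\partial_j^{m_j}\varphi\rangle=(-1)^{m_1}\big\langle f,\psi^{(m_1)}(t)\,\partial_j^{m_j}\varphi(y)\big\rangle=(-1)^{m_1+m_j}\langle\nu_j,\varphi\rangle.
\end{equation}
In other words, $\partial_j^{m_j}\nu=(-1)^{m_1}\nu_j$. By Lemma~\ref{AC}, the measure~$\nu$ is absolutely continuous with respect to the Lebesgue measure on~$\R^{d-1}$.

Let $N\subset\R^{d-1}$ be a Borel set of Lebesgue measure zero. We have shown that $\int_{\R\times B}\psi(t)\,d\mu_1=0$ for every Borel $B\subset N$ and every $\psi\in C_0^\infty(\R)$. Letting~$\psi$ tend pointwise and boundedly to the indicator of an open interval $I\subset\R$, bounded or not, we get $\mu_1(I\times B)=0$. The sets $I\times B$ form a family that is closed under finite intersections, contains $\R\times N$, and generates its Borel $\sigma$-algebra. Hence
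\begin{equation}
|\mu_1|(\R\times N)=0,
\end{equation}
which is the second assertion of Theorem~\ref{Main}.

Finally, let $\Ha^{d-1}(F)=0$. Since~$\pi_1$ does not increase diameters, $\pi_1(F)$ lies in a Borel set~$N$ of Lebesgue measure zero. Then $F\subset\R\times N$, and $|\mu_1|(F)=0$.\qed

\section{A generalized Frostman lemma and examples}\label{S5}
We use three textbook facts about a non-negative Radon measure~$\sigma$ on~$\R^d$; see~\cite{Mattila} (Theorem~6.9, Corollary~2.14, and Theorem~2.8, respectively).
\begin{enumerate}[1)]
\item Let $0<\lambda<\infty$. If $\limsup_{r\to0}r^{-\alpha}\sigma(\B_r(x))\leqslant\lambda$ at all points of a Borel set~$E$, then $\sigma(E)\leqslant\lambda\Ha^\alpha(E)$.
\item If~$\theta$ is a Borel function with values~$\pm1$, then $\int_{\B_r(x)}|\theta-\theta(x)|\,d\sigma=o(\sigma(\B_r(x)))$ as $r\to0$, for $\sigma$-almost every~$x$.
\item If a family of closed balls contains arbitrarily small balls centered at each point of a set~$E$, then some countable disjoint subfamily covers $\sigma$-almost all of~$E$.
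\end{enumerate}
The idea is to apply~\eqref{hyp} only to balls that are both heavy and doubling. Passing to doubling balls is a standard tool of non-homogeneous harmonic analysis, see~\cite{Tolsa} (Chapter~2). Freezing the sign of~$\mu$ by differentiation goes back, in this context, to~\cite{SW}.

\begin{proof}[\bf Proof of Lemma~\ref{Frostman}]
Write $\sigma=|\mu|$ and $d\mu=\theta\,d\sigma$ with $\theta=\pm1$. We may assume that~$A$ is bounded and $M=\sigma(A)>0$. Put
\begin{equation}
\lambda=\frac M{2a},\qquad D_x(r)=\frac{\sigma(\B_r(x))}{r^\alpha},\qquad A'=\Big\{x\in A\ \Big|\ \limsup_{r\to0}D_x(r)>\lambda\Big\}.
\end{equation}
By~1), we have $\sigma(A\setminus A')\leqslant\lambda a$, so $\sigma(A')\geqslant M/2$.

We claim that each $x\in A'$ has arbitrarily small radii~$r$ with
\begin{equation}\label{good}
D_x(r)\geqslant\lambda\qquad\text{and}\qquad D_x(2r)\leqslant2D_x(r).
\end{equation}
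Suppose that no $r<\rho$ satisfies~\eqref{good}. Take $r<\rho$ with $D_x(r)\geqslant\lambda$ and double it repeatedly until it reaches a value $R\in[\rho,2\rho)$. At each step~$D_x$ more than doubles, whence
\begin{equation}
\frac{\lambda\rho}r\leqslant D_x(R)\leqslant\rho^{-\alpha}\sigma(\B_{2\rho}(x)).
\end{equation}
Since~$r$ may be taken arbitrarily small, this is impossible, and the claim follows.

The second inequality in~\eqref{good} reads $\sigma(\B_{2r}(x))\leqslant2^{\alpha+1}\sigma(\B_r(x))$. So, by~2), for $\sigma$-almost every $x\in A'$ and all sufficiently small~$r$ satisfying~\eqref{good},
\begin{equation}\label{lower}
\Big|\int\psi\Big(\frac{y-x}{2r}\Big)\,d\mu(y)\Big|\geqslant\sigma(\B_r(x))-\sup\psi\!\!\int\limits_{\B_{2r}(x)}\!\!|\theta-\theta(x)|\,d\sigma\geqslant2^{-\alpha-2}\sigma(\B_{2r}(x)).
\end{equation}

Choose an open set $U\supset A$ with $\sigma(U)\leqslant2M$. By~3), there are finitely many disjoint balls $\B_{2r_j}(x_j)\subset U$ such that each pair $(x_j,r_j)$ satisfies~\eqref{good} and~\eqref{lower}, and $\sum_j\sigma(\B_{2r_j}(x_j))\geqslant M/4$. The first inequality in~\eqref{good} gives
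\begin{equation}
\sum_j(2r_j)^\alpha\leqslant\frac{2^\alpha}\lambda\sum_j\sigma(\B_{r_j}(x_j))\leqslant\frac{2^\alpha}\lambda\,\sigma(U)\leqslant2^{\alpha+2}a.
\end{equation}
Summing~\eqref{lower} over~$j$ and applying~\eqref{hyp}, we arrive at $2^{-\alpha-2}M/4\leqslant g(2^{\alpha+2}a)$.
\end{proof}

We end with three examples. The non-negativity of~$\psi$ cannot simply be dropped from Lemma~\ref{Frostman}. Indeed, if $\int\psi=0$, then the Lebesgue measure satisfies~\eqref{hyp} with $\alpha=d$ and $g(t)=t^2$, while the conclusion fails for small balls.

The exponent $d-1$ in Theorem~\ref{Main} cannot be increased. Following~\cite{SW}, take $f(x)=\prod_ju_j(x_j)$, where $u_j\ne0$ is compactly supported and~$u_j^{(m_j)}$ is a finite combination of point masses. Then each~$\mu_j$ is non-zero and is carried by finitely many hyperplanes.

Finally, the hypothesis on~$\mu_1$ alone does not imply the conclusion for~$\mu_1$. If $d\geqslant2$ and $f=u_1\otimes\delta_0$, where~$\delta_0$ is the point mass on~$\R^{d-1}$, then~$\partial_1^{m_1}f$ is a non-zero measure supported on a finite set.

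\end{document}
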